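\documentclass[reqno]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\heat}{(\Delta-\partial_t)}

\begin{document}
\title[Curvature estimate for the Hermitian-Yang-Mills flow]{A short proof of the curvature estimate for the Hermitian-Yang-Mills flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give a short proof of a theorem of Li, Zhang and Zhang: if a nonsemistable holomorphic bundle has a Harder-Narasimhan-Seshadri filtration of length one, then the curvature along the Hermitian-Yang-Mills flow stays bounded on compact sets which avoid the singularities of the filtration. The proof works whenever the Harder-Narasimhan quotients are stable.
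\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact K\"ahler manifold of complex dimension $n$. For a torsion-free coherent sheaf $\mathcal F$ on $M$, we set
\[
\mu_\omega(\mathcal F)=\frac{1}{\rank\mathcal F}\int_M c_1(\mathcal F)\wedge\frac{\omega^{n-1}}{(n-1)!},
\qquad
\lambda_{\mathcal F}=\frac{2\pi\mu_\omega(\mathcal F)}{\Vol(M,\omega)}.
\]
The sheaf is stable (semistable) if the slope $\mu_\omega$ of each nonzero subsheaf of smaller rank is less than (at most) $\mu_\omega(\mathcal F)$. A holomorphic vector bundle $\mathcal E$ has a unique Harder-Narasimhan filtration
\begin{equation}\label{HN}
0=\mathcal E_0\subset\mathcal E_1\subset\cdots\subset\mathcal E_k=\mathcal E,
\end{equation}
whose quotients $\mathcal Q_i=\mathcal E_i/\mathcal E_{i-1}$ are torsion-free and semistable with strictly decreasing slopes. Breaking each $\mathcal Q_i$ into stable torsion-free pieces of the same slope gives a Harder-Narasimhan-Seshadri filtration (HNS-filtration), whose length is one less than the total number of pieces. The points at which some piece is not locally free form an analytic set $\Sigma_{alg}$ of complex codimension at least two.

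Fix a Hermitian vector bundle $(E,H_0)$ on $M$ and a unitary connection $A_0$ with curvature of type $(1,1)$, and put $\mathcal E=(E,\dbar_{A_0})$. Donaldson \cite{D} solved the Yang-Mills flow
\begin{equation}\label{YM}
\partial_tA=-D_A^*F_A,\qquad A(0)=A_0,
\end{equation}
for all time by way of the Hermitian-Yang-Mills flow for metrics on $\mathcal E$,
\begin{equation}\label{HYM}
H^{-1}\partial_tH=-2\Phi_H,\qquad\text{where }\ \Phi_H=\sqrt{-1}\Lambda_\omega F_H,
\end{equation}
starting from $H_0$. Here $F_H$ is the curvature of the Chern connection. We have dropped the customary term $2\lambda_{\mathcal E}\Id$, which only multiplies $H(t)$ by $e^{2\lambda_{\mathcal E}t}$. The two flows are gauge equivalent, and $|F_{A(t)}|_{H_0}=|F_{H(t)}|_{H(t)}$.

If $\mathcal E$ is not stable, the curvature may concentrate as $t\to\infty$. Hong and Tian \cite{HT} proved smooth subconvergence, modulo gauge, outside a bubbling set $\Sigma_{an}$. The limit was identified by Daskalopoulos and Wentworth \cite{DW1} on surfaces, and by Jacob \cite{Ja} and Sibley \cite{Sib} in general. The equality $\Sigma_{an}=\Sigma_{alg}$ is due to Daskalopoulos and Wentworth \cite{DW2} for $n=2$ and to Sibley and Wentworth \cite{SW} for all $n$. The proof in \cite{SW} combines the identification of the limit with the structure theory of bubbling sets and a singular Bott-Chern formula. Collins and Jacob \cite{CJ} approached the inclusion $\Sigma_{an}\subset\Sigma_{alg}$ by direct estimates, assuming certain a priori bounds. Li, Zhang and Zhang \cite[Theorem 1.1]{LZZ} gave an unconditional analytic proof for nonsemistable bundles with an HNS-filtration of length one. Our purpose is a short proof of their theorem, in the following form.

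\begin{theorem}\label{main}
Let $A(t)$ solve the Yang-Mills flow \eqref{YM}. Suppose that $\mathcal E=(E,\dbar_{A_0})$ is nonsemistable and that all the quotients of \eqref{HN} are stable. Then for each compact set $U\subset M\setminus\Sigma_{alg}$ there is a constant $C_U$ with
\[
\sup_{U\times[0,+\infty)}|F_A|_{H_0}^2\le C_U .
\]
\end{theorem}

The theorem of \cite{LZZ} is exactly the case $k=2$. For every $k$ the statement also follows from \cite{SW}, so our contribution is the proof.

Here is the idea. The Hermitian-Einstein metrics of Bando and Siu \cite{BS} give an explicit solution $K(t)$ of \eqref{HYM} on $\bigoplus\mathcal Q_i$ over $M\setminus\Sigma_{alg}$. We compare $H(t)$ with $K(t)$ through one smooth splitting $f:\bigoplus\mathcal Q_i\to\mathcal E$, which does not depend on time. The error is the second fundamental form of $f$, measured by $K(t)$. It decays exponentially in $t$, because the slopes are distinct, and it grows only polynomially near $\Sigma_{alg}$. So it is still exponentially small outside a tube around $\Sigma_{alg}$ of radius $\varepsilon=e^{-\kappa t}$, if $\kappa>0$ is small. Since $\Sigma_{alg}$ has real codimension at least four, cutting off this tube costs only $(1+t)\varepsilon^2$, which is integrable in time. This bounds $H(t)$ in suitably rescaled holomorphic frames, and an interior estimate then bounds the curvature. In contrast with \cite{LZZ}, we need no resolution of singularities, no degenerating K\"ahler metrics, no Donaldson functional, and no evolution equations for the induced metrics or the splitting. Nor do we use Uhlenbeck compactness or any information about the limit of the flow.

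Several ingredients have a history. The exponential rescaling, and the use of Hermitian-Einstein metrics on the quotients as references, come from \cite{LZZ}. Polynomial bounds near $\Sigma_{alg}$ for the geometry induced by $H_0$ appear in \cite{CJ}. Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP} determined the growth of $H(t)$ on Riemann surfaces by comparison with approximate solutions whose error is integrable in time, and they anticipated an extension to higher dimensions outside codimension two. Lam \cite{Lam} obtained such asymptotics for semistable bundles with locally free graded sheaf. Comparison metrics built from a graded sheaf are also used by Chen and Sun \cite{CS} in an elliptic problem. The step that we add is the comparison outside a shrinking tube, Proposition \ref{L1}.

Section 2 collects standard facts and proves the decay of the second fundamental form. Section 3 contains the $C^0$-estimate. In Section 4 we deduce Theorem \ref{main}.

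\section{Decay of the second fundamental form}

We write $\omega=\sqrt{-1}g_{\alpha\bar\beta}dz^\alpha\wedge d\bar z^\beta$, $\Delta=2g^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}$, $\Sigma=\Sigma_{alg}$ and $r=\rank E$. Integrals are taken against $\omega^n/n!$, and homomorphisms carry the Hilbert-Schmidt norm. The letter $C$ denotes positive constants which do not depend on the point or on the time.

Let $H(t)$ solve \eqref{HYM} with $H(0)=H_0$. We use the following basic properties of the flow (\cite{D}, \cite[Chapter 1]{Siu}): both $\sup_M|\Phi_H|_H$ and $\int_M|F_H|_H^2$ are nonincreasing, and the Weitzenb\"ock formula gives
\begin{equation}\label{Boch}
\heat|F_H|^2\ge 2|\nabla F_H|^2-C(1+|F_H|)|F_H|^2 .
\end{equation}
We also have
\begin{equation}\label{crude}
H(t)\le e^{Ct}H_0,\qquad \big|\log\det(H_0^{-1}H(t))+2r\lambda_{\mathcal E}t\big|\le C .
\end{equation}
The first inequality follows from the bound on $\Phi_H$. For the second, choose $\psi$ with $\Delta\psi=2(\tr\Phi_{H_0}-r\lambda_{\mathcal E})$. Then $\log\det(H_0^{-1}H(t))+2r\lambda_{\mathcal E}t-\psi$ solves the heat equation on $M$, and so it is bounded.

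Let $\rho:M\setminus\Sigma\to(0,1]$ be a regularized distance to $\Sigma$ (embed $M$ in a Euclidean space and use \cite[Chapter VI, Theorem 2]{St}). Thus $\rho$ is smooth and comparable to $\mathrm{dist}(\cdot,\Sigma)$, and
\begin{equation}\label{rho}
|d\rho|\le C,\qquad|\Delta\rho|\le C\rho^{-1},\qquad\Vol\{\rho\le\varepsilon\}\le C\varepsilon^4\quad(\varepsilon>0).
\end{equation}
The last inequality holds because, by Lelong's lower bound for volumes, a compact analytic set of dimension at most $n-2$ is covered by $O(\varepsilon^{4-2n})$ balls of radius $\varepsilon\le1$. If $\Sigma$ is empty, we take $\rho=1$.

Stability enters only through the following theorem.

\begin{theorem}[Bando-Siu \cite{BS}]\label{BS}
Let $\mathcal Q$ be a stable torsion-free sheaf on $M$ which is locally free outside $\Sigma$. Then $\mathcal Q|_{M\setminus\Sigma}$ has a smooth Hermitian metric $K$ with $\Phi_K=\lambda_{\mathcal Q}\Id$, such that every section of $\mathcal Q$ or of $\mathcal Q^*$ over an open set $W\subset M$ has bounded norm on $W'\setminus\Sigma$ for each $W'\Subset W$.
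\end{theorem}

The existence is \cite[Theorem 3]{BS} for the stable reflexive sheaf $\mathcal Q^{**}$. The metric has square integrable curvature, and the bound on sections is \cite[Theorem 2]{BS}, applied to this metric and to its dual.

On $M\setminus\Sigma$ the $\mathcal E_i$ are subbundles of $\mathcal E$. Let $K_i$ be the metric on $\mathcal Q_i$ given by Theorem \ref{BS}, and put $\lambda_i=\lambda_{\mathcal Q_i}$ and $\delta=\min_i(\lambda_i-\lambda_{i+1})>0$. The metrics
\[
K(t)=\bigoplus_{i=1}^ke^{-2\lambda_it}K_i\qquad\text{on}\qquad\mathcal G=\bigoplus_{i=1}^k\mathcal Q_i|_{M\setminus\Sigma}
\]
solve \eqref{HYM}. Let $\pi_i$ be the $H_0$-orthogonal projection onto $\mathcal E_i$. We define a smooth isomorphism $f:\mathcal G\to\mathcal E|_{M\setminus\Sigma}$ and its second fundamental form $\gamma$ by
\[
f[v]=v-\pi_{i-1}v\quad(v\in\mathcal E_i,\ [v]\in\mathcal Q_i),\qquad\gamma=f^{-1}\dbar f .
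\]
Neither depends on $t$. If $v$ is a local holomorphic section of $\mathcal E_i$, then
\begin{equation}\label{df}
(\dbar f)[v]=-\dbar(\pi_{i-1}v)=-(\dbar\pi_{i-1})v,
\end{equation}
and this form takes values in $\mathcal E_{i-1}$. Hence $\gamma$ maps $\mathcal Q_i$ into $\bigoplus_{j<i}\mathcal Q_j$.

\begin{lemma}\label{poly}
There is $N>0$ such that, on $M\setminus\Sigma$ and for all $t\ge0$,
\[
|f|_{K(0),H_0}\le C\rho^{-N},\qquad|\gamma|_{K(t)}\le Ce^{-\delta t}\rho^{-N}.
\]
\end{lemma}

\begin{proof}
The exponent $N$ may increase from line to line. By compactness it suffices to work on $W'\Subset W$, where $W\subset M$ is a coordinate ball on which $\mathcal E$ is trivial and the coherent sheaf $\mathcal E_i$ is generated by sections $v_1,\dots,v_m$. Let $s=\rank\mathcal E_i$. The holomorphic sections $v_{a_1}\wedge\cdots\wedge v_{a_s}$ of $\Lambda^s\mathcal E$ have no common zero outside $\Sigma$. The \L ojasiewicz inequality \cite[Chapter IV, \S4]{Ma} says that on compact sets the modulus of a real analytic function is at least a positive multiple of a power of the distance to its zero set. So at each $x\in W'\setminus\Sigma$ some $s$ of the generators, say $v_1,\dots,v_s$, have a Gram matrix $\Gamma=(\langle v_a,v_b\rangle_{H_0})$ with $\det\Gamma(x)\ge C^{-1}\rho(x)^N$. Near $x$,
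\begin{equation}\label{Cramer}
\pi_iv=\sum_{a,b=1}^s\langle v,v_b\rangle_{H_0}(\Gamma^{-1})_{ba}\,v_a .
\end{equation}
The $v_a$ and $\Gamma$ are bounded in $C^1(W')$, so Cramer's rule gives $|\dbar\pi_i|_{H_0}\le C\rho^{-N}$ at $x$. The norms $|[v_a]|_{K_i}$ are bounded by Theorem \ref{BS}, so \eqref{Cramer} also gives
\[
|[v]|_{K_i}\le C\rho^{-N}|v|_{H_0}\qquad(v\in\mathcal E_i).
\]
Therefore $|f^{-1}|_{H_0,K(0)}\le C\rho^{-N}$.

The same argument applies to the subsheaf $(\mathcal E/\mathcal E_{i-1})^*\subset\mathcal E^*$ and its restriction map to $\mathcal Q_i^*$. It shows that a covector $\ell$ which annihilates $\mathcal E_{i-1}$ satisfies $|\ell(fq)|\le C\rho^{-N}|\ell|_{H_0}|q|_{K_i}$ for $q\in\mathcal Q_i$. Taking $\ell=\langle\cdot,fq\rangle_{H_0}$, we get the bound on $f$.

Now \eqref{df} gives $|\gamma|_{K(0)}\le C\rho^{-N}$. Passing from $K(0)$ to $K(t)$ multiplies the norm of the block $\mathcal Q_i\to\mathcal Q_j$ of $\gamma$ by $e^{-(\lambda_j-\lambda_i)t}$. Only blocks with $j<i$ occur, and for these the factor is at most $e^{-\delta t}$.
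\end{proof}

\section{$C^0$-estimate in the rescaled frames}

The following is a version, for sections which need not be holomorphic, of the familiar inequality for $\log\tr(K^{-1}H)$ (compare \cite{D} and \cite[Lemma 3.1]{Si}). It keeps the derivative of $\dbar u$ in divergence form, so that we shall not need to estimate derivatives of the $K_i$.

\begin{lemma}\label{log}
Let $V$ be a holomorphic bundle over an open subset of $M$, with metrics evolving by \eqref{HYM}, and let $u$ be a smooth section of $V$ independent of $t$. Put $w=\log(1+|u|^2)$ and $\theta=e^{-w}\langle\dbar u,u\rangle$. Then
\[
\heat w\ge4\re(\sqrt{-1}\Lambda_\omega\partial\theta)-2e^{-w}|\dbar u|^2 .
\]
\end{lemma}

\begin{proof}
Put $\xi=e^{-w}\langle\nabla^{1,0}u,u\rangle$, so that $\partial w=\xi+\bar\theta$. At the centre of normal coordinates, summing over $\alpha$, we have
\begin{align*}
\partial_{\bar\alpha}\xi_\alpha&=e^{-w}\big(\langle\nabla_{\bar\alpha}\nabla_\alpha u,u\rangle+|\nabla^{1,0}u|^2\big)-|\xi|^2-\xi_\alpha\theta_{\bar\alpha},\\
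\partial_\alpha\theta_{\bar\alpha}&=e^{-w}\big(\langle\nabla_\alpha\nabla_{\bar\alpha}u,u\rangle+|\dbar u|^2\big)-|\theta|^2-\xi_\alpha\theta_{\bar\alpha}.
\end{align*}
Subtract, and use $[\nabla_\alpha,\nabla_{\bar\alpha}]=\Phi$ and $|\xi|^2\le e^{-w}|\nabla^{1,0}u|^2$. This gives
\[
\tfrac12\Delta w-2\re\partial_\alpha\theta_{\bar\alpha}
=\partial_{\bar\alpha}\xi_\alpha-\partial_\alpha\theta_{\bar\alpha}
\ge-e^{-w}\langle\Phi u,u\rangle-e^{-w}|\dbar u|^2 .
\]
Finally, $\partial_tw=-2e^{-w}\langle\Phi u,u\rangle$ by \eqref{HYM}.
\end{proof}

We come to the main step.

\begin{proposition}\label{L1}
Let $w=\log(1+|f|^2_{K(t),H(t)})$. For each compact set $U\subset M\setminus\Sigma$, the integral $\int_Uw$ is bounded independently of $t\ge0$.
\end{proposition}

\begin{proof}
The metrics induced by $K(t)$ and $H(t)$ on $\mathrm{Hom}(\mathcal G,\mathcal E)$ solve \eqref{HYM}, and $|\dbar f|=|f\gamma|\le|f|\,|\gamma|_{K(t)}$. So Lemma \ref{log}, with $u=f$, gives
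\begin{equation}\label{w}
\partial_tw\le\Delta w-4\re(\sqrt{-1}\Lambda_\omega\partial\theta)+2|\gamma|_{K(t)}^2,\qquad|\theta|\le|\gamma|_{K(t)} .
\end{equation}
Set $\varepsilon=\varepsilon(t)=e^{-\delta t/(N+2)}$. By Lemma \ref{poly} and \eqref{crude},
\begin{equation}\label{outside}
|\gamma|_{K(t)}\le C\varepsilon^2\quad\text{and}\quad0\le w\le C(1+t)\qquad\text{on }\{\rho\ge\varepsilon\}.
\end{equation}
Take a smooth function $\eta:\mathbb R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and put $\chi=\eta(\rho/\varepsilon)$. This function is supported in the compact set $\{\rho\ge\varepsilon\}\subset M\setminus\Sigma$, and it vanishes identically at $t=0$. By \eqref{rho}, the quantities $\partial_t\chi$, $d\chi$ and $\Delta\chi$ are bounded by $C\varepsilon^{-2}$ and are supported in a set of volume at most $C\varepsilon^4$. Hence
\begin{equation}\label{chi}
\int_M\big(|\partial_t\chi|+|d\chi|+|\Delta\chi|\big)\le C\varepsilon^2 .
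\end{equation}
Multiply \eqref{w} by $\chi$ and integrate by parts. From \eqref{outside} and \eqref{chi} we obtain
\[
\frac{d}{dt}\int_M\chi w
\le\int_M(\partial_t\chi+\Delta\chi)w+C\int_M\big(|d\chi|\,|\gamma|_{K(t)}+\chi|\gamma|_{K(t)}^2\big)
\le C(1+t)\varepsilon^2 .
\]
The right side is integrable on $[0,\infty)$, so $\int_M\chi w\le C$ for all $t$. Since $w\ge0$, and $\chi=1$ on $U$ for all large $t$, the proposition follows.
\end{proof}

Let $B'\Subset B\Subset M\setminus\Sigma$ be concentric coordinate balls, so small that near $\overline B$ there is a holomorphic frame $\sigma_1,\dots,\sigma_r$ of $\mathcal E$ whose first $\rank\mathcal E_i$ members span $\mathcal E_i$ for every $i$. For $\tau\ge0$ we define the rescaled holomorphic frame
\[
\sigma_a^\tau=e^{\lambda_i\tau}\sigma_a\qquad(\rank\mathcal E_{i-1}<a\le\rank\mathcal E_i).
\]

\begin{proposition}\label{C0}
The Gram matrix $h(\tau)=(\langle\sigma_a^\tau,\sigma_b^\tau\rangle_{H(\tau)})$ satisfies $C^{-1}\Id\le h(\tau)\le C\,\Id$ on $B'$, with $C$ independent of $\tau$.
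\end{proposition}

\begin{proof}
If $\rank\mathcal E_{i-1}<a\le\rank\mathcal E_i$, then $f^{-1}\sigma_a$ has components only in the $\mathcal Q_j$ with $j\le i$, for which $\lambda_j\ge\lambda_i$. Thus $|f^{-1}\sigma_a^\tau|_{K(\tau)}\le C$ on $B$, and so
\[
\phi:=\log(1+\tr h(\tau))\le w(\cdot,\tau)+C .
\]
Proposition \ref{L1} gives $\int_B\phi\le C$. Next apply Lemma \ref{log}, at time $t=\tau$, to the holomorphic section $(\sigma_1^\tau,\dots,\sigma_r^\tau)$ of $\mathcal E^{\oplus r}$. We find $\Delta\phi\ge-2|\Phi_{H(\tau)}|\ge-C$. By the mean value inequality, $\sup_{B'}\phi\le C(1+\int_B\phi)\le C$, which is the upper bound. Since $\sum_i\lambda_i\rank\mathcal Q_i=r\lambda_{\mathcal E}$, we have
\[
\det h(\tau)=e^{2r\lambda_{\mathcal E}\tau}\det(H_0^{-1}H(\tau))\det h(0)\ge C^{-1}
\]
by \eqref{crude}, and the lower bound follows.
\end{proof}

\section{Uniform local curvature estimate}

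In this section all norms and covariant derivatives are those of $H(t)$, and we write $F=F_{H(t)}$ and $\Phi=\Phi_{H(t)}$. The next lemma is a computation of Calabi type; a version with a curved reference metric is used in \cite[Section 4]{LZZ}.

\begin{lemma}\label{Calabi}
Let $s_1,\dots,s_r$ be a local holomorphic frame of $\mathcal E$ independent of $t$, and let $T$ be the $\mathrm{End}(E)$-valued $(1,0)$-form defined by $\nabla s_a=Ts_a$. Then
\begin{equation}\label{T}
\heat|s_a|^2=2|Ts_a|^2,\qquad\heat|T|^2\ge2|F|^2-C|T|^2,
\end{equation}
where $C$ depends only on the Ricci curvature of $\omega$.
\end{lemma}

\begin{proof}
We have $\Delta|s_a|^2=2|\nabla s_a|^2-2\langle\Phi s_a,s_a\rangle$ and $\partial_t|s_a|^2=-2\langle\Phi s_a,s_a\rangle$, which proves the identity. In the given frame $T=H^{-1}\partial H$, so $F_{\alpha\bar\beta}=-\nabla_{\bar\beta}T_\alpha$ and $\partial_tT=\nabla^{1,0}(H^{-1}\partial_tH)$. In normal coordinates, the Bianchi and Ricci identities give
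\[
\partial_tT_\alpha=-2\nabla_\alpha F_{\beta\bar\beta}=-2\nabla_\beta F_{\alpha\bar\beta}
=2\nabla_\beta\nabla_{\bar\beta}T_\alpha=\Delta T_\alpha+[\Phi,T_\alpha]-R_{\alpha\bar\beta}T_\beta,
\]
where $\Delta=\nabla_\beta\nabla_{\bar\beta}+\nabla_{\bar\beta}\nabla_\beta$ and $R_{\alpha\bar\beta}$ is the Ricci tensor. Because the metric evolves, $\partial_t|T|^2=2\re\langle\partial_tT-[\Phi,T],T\rangle$. The commutators cancel, and so $\heat|T|^2\ge2|\nabla T|^2-C|T|^2$. It remains to note that $|\nabla T|\ge|F|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B''\Subset B'\Subset B$ be concentric balls, with $B'$ and $B$ as in Proposition \ref{C0}. Finitely many such $B''$ cover $U$, and the flow is smooth on $M\times[0,1]$. So it is enough to bound $|F|$ on $B''\times\{\tau\}$ independently of $\tau\ge1$.

We use Lemma \ref{Calabi} with $s_a=\sigma_a^\tau$. For $t\in[\tau-1,\tau]$, the sections $\sigma_a^\tau$ and $\sigma_a^t$ differ by constant factors between $C^{-1}$ and $C$. By Proposition \ref{C0}, the Gram matrix of the $s_a$ for $H(t)$ therefore lies between $C^{-1}\Id$ and $C\,\Id$ on $B'\times[\tau-1,\tau]$. On this set, \eqref{T} gives
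\[
|T|^2\le C\heat\sum_a|s_a|^2,\qquad\sum_a|s_a|^2\le C .
\]
Fix a ball $D$ with $B''\Subset D\Subset B'$. Multiplying by a fixed cut-off function on $B'$ which equals $1$ on $D$, and integrating by parts, we get
\begin{equation}\label{TL2}
\int_{\tau-1}^\tau\int_D|T|^2\,dt\le C .
\end{equation}

Put $q=(1+|F|^2)^{1/2}$. Since $\heat|F|^2=2q\heat q+2|dq|^2$ and $|dq|\le|\nabla F|$, inequality \eqref{Boch} gives $\heat q\ge-C_1|F|^2$ for some constant $C_1$. By \eqref{T}, the function $\zeta=q+C_1|T|^2$ satisfies the linear inequality
\[
\heat\zeta\ge-C\zeta .
\]
Thus $e^{-C(t-\tau)}\zeta$ is a nonnegative subsolution of the heat equation, and the parabolic mean value inequality \cite[\S5.2]{SC} yields
\[
\sup_{B''}\zeta(\cdot,\tau)\le C\int_{\tau-1}^\tau\int_D\zeta\,dt .
\]
The right side is bounded independently of $\tau$, by \eqref{TL2} and because $\int_M|F|^2$ is nonincreasing. As $|F_{A(\tau)}|_{H_0}=|F_{H(\tau)}|_{H(\tau)}\le\zeta(\cdot,\tau)$, the theorem is proved.
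\end{proof}

\end{document}
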